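\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\CC{\mathbb C}
\def\dbar{\overline{\partial}}
\def\d{\partial}

\begin{document}

\title{Kerzman's sup-norm estimate for $\dbar$ on general product domains,
and a problem of Berndtsson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\narrower\smallskip\noindent{\bf Abstract.} We prove that the sup-norm estimate
for $\dbar$ is not inherited by products. There is a bounded pseudoconvex domain
$\Omega\subset\CC^4$ on which $\dbar$ has a bounded linear solution operator in
$L^\infty$, while $\Omega^3$ carries a bounded $\dbar$-closed $(0,1)$-form with no
bounded solution. We also show that the estimate fails on some bounded
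biholomorphic image of the unit ball, which answers a question of Berndtsson
recorded in 1995. In the positive direction, we characterize the bounded
pseudoconvex domains for which the canonical solution satisfies the sup-norm
estimate on every power. The same criterion gives the estimate on all products of
smooth strongly pseudoconvex domains, finite type domains in $\CC^2$ and convex
domains of finite type.\par\smallskip}

\section{Introduction}

Let $\Omega\subset\CC^n$ be bounded and pseudoconvex, and let $P$ be its Bergman
projection. H\"ormander \cite{Ho} showed that for each $\dbar$-closed
$f\in L^2_{(0,1)}(\Omega)$ the equation $\dbar u=f$ has exactly one solution
$u\in L^2(\Omega)$ with $Pu=0$, the canonical solution. We say that $\Omega$
{\it has the sup-norm estimate} if every $\dbar$-closed
$f\in L^\infty_{(0,1)}(\Omega)$ admits some solution with
\begin{equation}\label{sup}
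\|u\|_{L^\infty(\Omega)}\le C\|f\|_{L^\infty_{(0,1)}(\Omega)} .
\end{equation}
By the open mapping theorem, this holds as soon as every such $f$ has a bounded
solution.

For strongly pseudoconvex domains, (\ref{sup}) goes back to Henkin \cite{He1} and
to Grauert and Lieb \cite{GL} in 1970, and Kerzman \cite{Ke} added H\"older
estimates in 1971. Fefferman and Kohn \cite{FK} treated finite type domains in
$\CC^2$, and Diederich, Fischer and Forn\ae ss \cite{DFF} treated convex domains
of finite type. Smooth pseudoconvex domains without (\ref{sup}) were found by
Sibony \cite{Si} and Berndtsson \cite{Be}. Very recently Du \cite{Du} found
examples of finite type.

In \cite{Ke}, Kerzman asked what happens on the polydisc. Henkin \cite{He2} and
Landucci \cite{La} handled the bidisc for data that are smooth up to the boundary,
and Sergeev and Henkin \cite{SH} constructed bounded solutions on nondegenerate
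pseudoconvex polyhedra. After the work of Chen and McNeal \cite{CM}, Dong, Pan and
Zhang \cite{DPZ} estimated the canonical solution on products of planar domains
for continuous data. In 2022, Yuan \cite{Yu} and Li \cite{Li} allowed arbitrary
bounded data, and so settled Kerzman's problem for products of sufficiently
regular planar domains. Their proofs rest on the Green's function of the factors.

These results raise the general form of Kerzman's problem: {\it if each factor has
the sup-norm estimate, does the product have it?} In $L^2$, solvability passes to
products by the K\"unneth formula of Chakrabarti and Shaw \cite{CS}. Our main
theorem shows that in $L^\infty$ the answer is negative, even for the powers of one
domain.

\begin{theorem}\label{T1}
There is a bounded pseudoconvex domain $\Omega\subset\CC^4$ with the following
properties.

(i) $\Omega$ has the sup-norm estimate, with a solution depending linearly on $f$.

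(ii) On $\Omega^2$, no linear solution operator satisfies (\ref{sup}).

(iii) On $\Omega^3$, there is a bounded $\dbar$-closed $(0,1)$-form $f$ for which
$\dbar u=f$ has no bounded solution.
\end{theorem}

A failure on $\Omega^3$ is also a failure on $\Omega^4$. Thus one of the two
domains $\Omega$, $\Omega^2$ has the sup-norm estimate while its square does not.

Berndtsson asked whether every bounded biholomorphic image of the unit ball $B$
has the sup-norm estimate \cite[Problem 6.4.4]{PL}. The first step of our
construction answers this question too.

\begin{theorem}\label{T2}
For each $n\ge2$ there is a continuous injective map $F:\overline B\to\CC^n$,
holomorphic in $B$, such that $F(B)$ does not have the sup-norm estimate.
\end{theorem}

By Theorem \ref{T1}, a positive result for products needs some further property of
the factors. For the canonical solution, that property is the growth of
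\begin{equation}
\Lambda_\Omega(t)=\sup\big\{\|Ph\|_\infty:\ \|h\|_\infty\le1,\
\|\dbar h\|_\infty\le t\big\},\qquad t\ge1 .
\end{equation}
The next theorem assumes no boundary regularity.

\begin{theorem}\label{T3}
Let $\Omega_j\subset\CC^{n_j}$, $1\le j\le k$, be bounded pseudoconvex domains on
which the canonical solution satisfies (\ref{sup}). Put
$\Lambda=\Lambda_{\Omega_1}\cdots\Lambda_{\Omega_k}$.

(i) If $\int_1^\infty\Lambda(t)t^{-2}\,dt<\infty$, then the canonical solution on
$\Omega_1\times\cdots\times\Omega_k$ satisfies (\ref{sup}).

(ii) If the canonical solution on this product satisfies (\ref{sup}), then
$\Lambda(t)=O(t)$.

\noindent In particular, the canonical solution satisfies (\ref{sup}) on every
power of $\Omega_1$ if and only if $\Lambda_{\Omega_1}(t)=O(t^\epsilon)$ for every
$\epsilon>0$.
\end{theorem}

\begin{corollary}\label{C4}
The canonical solution satisfies (\ref{sup}) on any finite product of bounded
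domains of the following kinds: planar domains with $C^{1,\alpha}$ boundary, smooth
strongly pseudoconvex domains, smooth pseudoconvex domains of finite type in
$\CC^2$, and smooth convex domains of finite type.
\end{corollary}

Several older ideas enter the proofs. Averaging a projection over rotations is
Rudin's device \cite{R2}. Forcing extra relations on bounded holomorphic functions
by degenerating Riemann surfaces is in the spirit of Cole's counterexample to the
corona theorem (see \cite{Ga}). Placing a sequence of finite obstructions in one
domain follows \cite{Si,Be}. The telescoping in Section 5 is an abstract substitute
for the splitting of kernels in \cite{DPZ,Li,Yu}.

The plan of the paper is the following. Section 2 solves $\dbar$ on the ball for
certain unbounded data. Section 3 studies biholomorphic images of the ball and
proves Theorem \ref{T2}. Theorem \ref{T1} is proved in Section 4, and
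Theorem \ref{T3} and Corollary \ref{C4} in Section 5. Section 6 lists what remains
open. Throughout, $D$ is the unit disc and $\dbar$ is taken in the sense of
distributions.

\section{A formula solution on the ball}

Let $dv$ be the normalized volume on $B\subset\CC^n$, and let $\varphi_x$ be the
involution of $B$ exchanging $0$ and $x$. For a $(0,1)$-form $f$, the length
$$
|f|_B^2(y)=(1-|y|^2)\Big(|f(y)|^2-\big|\textstyle\sum_jf_j(y)\bar y_j\big|^2\Big)
$$
is invariant under automorphisms, and $|f|_B\ge(1-|y|^2)|f|$. The following bound is
a form of Charpentier's formula \cite{Ch}.

\begin{lemma}\label{L21}
For $u\in C^1(\overline B)$ and $x\in B$,
$$
|u(x)-Pu(x)|\le C\int_BK(x,y)\,|\dbar u|_B(y)\,dv(y),
$$
where $K(x,y)=|1-\langle x,y\rangle|^{-n-1}|\varphi_x(y)|^{1-2n}$.
\end{lemma}

\begin{proof}
Let $U\in C^1(\overline B)$. The derivative in $r$ of the mean of $U$ over
$|\eta|=r$ is the mean of $\frac2r\sum\bar\eta_j\,\d U/\d\bar\eta_j$. Hence
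$$
\int_BU\,dv-U(0)=\frac1n\int_B\frac{1-|\eta|^{2n}}{|\eta|^{2n}}
\sum_j\bar\eta_j\frac{\d U}{\d\bar\eta_j}\,dv .
$$
Take $U(\eta)=u(\varphi_x(\eta))(1-\langle\eta,x\rangle)^{-n-1}$. The substitution
$\eta=\varphi_x(y)$ gives
\begin{equation}\label{jac}
(1-\langle\eta,x\rangle)^{-n-1}dv(\eta)=(1-\langle x,y\rangle)^{-n-1}dv(y);
\end{equation}
see \cite[Section 2.2]{R3}. So the left side above is $Pu(x)-u(x)$. The integrand
on the right is at most
$C|\eta|^{1-2n}|1-\langle\eta,x\rangle|^{-n-1}|\dbar u|_B(\varphi_x(\eta))$, and a
second use of (\ref{jac}) finishes the proof.
\end{proof}

\begin{proposition}\label{P22}
Let $\gamma:[0,1)\to[1,\infty)$ be increasing and integrable. There is a linear
operator $T_B$ such that $\dbar T_Bf=f$ and $\|T_Bf\|_\infty\le C_\gamma A$
whenever $f$ is a $\dbar$-closed $(0,1)$-form on $B$ with
\begin{equation}\label{gam}
|f_1(y)|\le A\gamma(|y_1|),\qquad |f_j(y)|\le A\quad(j\ge2).
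\end{equation}
\end{proposition}

\begin{proof}
Let $B_m=\{2^{-m-1}<1-|y|^2\le2^{-m}\}$, $m\ge0$. Then
$\int_{B_m}K(x,y)\,dv(y)\le C$ uniformly in $x$ and $m$. Where
$|\varphi_x(y)|<1/2$ this follows from (\ref{jac}). Elsewhere it follows from the
fact that the mean of $|1-\langle x,y\rangle|^{-n-1}$ over $|y|=r$ is at most
$C/(1-r)$ \cite[Proposition 1.4.10]{R3}.

Put $\gamma_i=\gamma(\sqrt{1-2^{-i-1}})$. Since
$|d\bar y_1|_B^2=(1-|y|^2)(1-|y_1|^2)$, the bounds (\ref{gam}) give
$$
\sum_m\sup_{B_m}|f|_B\le CA\sum_m\sum_{i\le m}2^{-(m+i)/2}\gamma_i
\le CA\sum_i2^{-i}\gamma_i\le C_\gamma A .
$$
Hence $\|u-Pu\|_\infty\le C_\gamma A$ if $u\in C^1(\overline B)$ and $\dbar u$
satisfies (\ref{gam}).

In general, take any solution $u$ of $\dbar u=f$ in $B$. Mollify it at radius
$(1-r)/4$, compose with $y\mapsto ry$, and call the result $u_r$. As $\gamma$ is
increasing, $\dbar u_r$ satisfies (\ref{gam}) with $A\gamma(1/2)$ in place of $A$.
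The function $u_r-Pu_r$ depends only on $f$, and does so linearly. Let $T_Bf$ be its
weak$^*$ limit as $r\to1$ along a fixed ultrafilter.
\end{proof}

\section{Biholomorphic images of the ball}

\subsection{Extension and trace operators}

Write points of $B$ as $(z,w)\in\CC\times\CC^{n-1}$. For $g$ continuous on
$\overline D$ and holomorphic in $D$, let
$$
F_g(z,w)=\big(z,\ g(z)+(1-z)^2w_1,\ w_2,\dots,w_{n-1}\big),\qquad
\Omega_g=F_g(B).
$$
The map $F_g$ is injective on $\overline B$, because $(1,0)$ is the only point of
$\overline B$ with $z=1$. Let $\iota(z)=F_g(z,0)$. Every $(z,\zeta)\in\Omega_g$
satisfies
\begin{equation}\label{thin}
|\zeta_1-g(z)|\le|1-z|^2(1-|z|^2)^{1/2}.
\end{equation}
The next proposition places inside $\Omega_g$ a prescribed sequence of
one-variable problems, in which the size of $\d V/\d\bar\xi$ is measured against
the derivative of a polynomial.

\begin{proposition}\label{P31}
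Let $G_j$ be polynomials with $G_j(0)=0$ and $\sum_j\sup_D|G_j|<\infty$. Let
$\Gamma_j$ be a compact subset of $\{\xi\in D:\xi G_j'(\xi)\ne0\}$. Let
$\mathcal V_j$ be a finite dimensional space of bounded smooth functions $V$ on $D$
with $V_{\bar\xi}$ supported in $\Gamma_j$, and put
$[V]_j=\sup_{\Gamma_j}|V_{\bar\xi}/G_j'|$.

Then there are positive integers $N_j$ such that, for $g(z)=\sum_jG_j(z^{N_j})$,
there are linear maps $E_j:\mathcal V_j\to C^\infty(\Omega_g)$ and
$R_j:L^\infty(D)\to L^\infty(D)$ with the following properties.

(i) $\|E_jV\|_\infty\le2\|V\|_\infty$ and $|\dbar E_jV|\le|1+z|^2[V]_j$.

(ii) $R_j$ preserves holomorphic functions, $\|R_j\|\le C$ with an absolute
constant $C$, and $R_j[(E_jV)\circ\iota]=\xi V$.
\end{proposition}

\begin{proof}
We choose $N=N_j\ge5$ by induction on $j$. Write $g_j(z)=G_j(z^{N})$ and
$\Gamma_j^*=\{z:z^{N}\in\Gamma_j\}$. Constants $C_j$ may depend on
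$G_j,\Gamma_j,\mathcal V_j$ and $N_1,\dots,N_{j-1}$, but not on $N$.

We take $N$ so large that $|g_j'|+|g_j''|\le2^{-j}$ on $\Gamma_i^*$ for all $i<j$.
The same is required at every later step. Thus the first two derivatives of
$g-g_j$ are at most $C_j$ on $\Gamma_j^*$. Also $|g_j'|\ge N/C_j$ there. So for
large $N$,
\begin{equation}\label{gp}
|g'|\ge\tfrac12|g_j'|\ge N/C_j,\quad |g''|\le C_jN^2,\quad 1-|z|\le C_j/N
\qquad\hbox{on }\Gamma_j^* .
\end{equation}
Let $q(z)=z\big((1+z)/2\big)^{N-2}$. From $|1+z|^2+|1-z|^2\le4$ we get
\begin{equation}\label{q}
|q(z)|\le\tfrac14|1+z|^2e^{-(N-4)|1-z|^2/8},\qquad z\in D.
\end{equation}

For $V\in\mathcal V_j$, put $v(z)=q(z)V(z^N)$ and $a=v_{\bar z}/\overline{g'}$. The
function $a$ is smooth and supported in $\Gamma_j^*$. Define
$$
E_jV(z,\zeta)=v(z)+a(z)\,\overline{(\zeta_1-g(z))}.
$$
The term $v_{\bar z}$ cancels when we differentiate, and
$$
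\dbar E_jV=a\,d\bar\zeta_1+a_{\bar z}\,\overline{(\zeta_1-g(z))}\,d\bar z .
$$
As $\mathcal V_j$ has finite dimension, the first derivatives of $V_{\bar\xi}$ are
at most $C_j[V]_j$, and $[V]_j\le C_j\|V\|_\infty$. By (\ref{gp}),
$$
|a|\le2|q|\,[V]_j,\qquad |a_{\bar z}|\le C_jN|q|\,[V]_j .
$$
For $z\in\Gamma_j^*$, (\ref{thin})--(\ref{q}) give
$|q||\zeta_1-g|\le C_jN^{-3/2}|1+z|^2$. Therefore
$$
|\dbar E_jV|\le\big(\tfrac12+C_jN^{-1/2}\big)|1+z|^2[V]_j,\qquad
|E_jV|\le\big(1+C_jN^{-3/2}\big)\|V\|_\infty ,
$$
and (i) holds for large $N$.

The coefficient of $z^N$ in $q^2$ is
$c_N=4^{2-N}\binom{2N-4}{N-2}\ge cN^{-1/2}$, and no other exponent in $q^2$ is a
multiple of $N$. Define
\begin{equation}\label{R}
R_jh(\xi)=\frac1{Nc_N}\sum_{z^N=\xi}q(z)h(z).
\end{equation}
Then $R_j$ preserves holomorphic functions, and $R_jv=\xi V$. By (\ref{q}) and
$|1-z|\ge c|\arg z|$, we have $\sum_{z^N=\xi}|q(z)|\le CN^{1/2}$. This proves (ii).
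\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Rudin \cite{R1} constructed a bounded holomorphic function $G$ on $D$ with
$\int_D|G'|\,dA=\infty$. Approximating its dilates and rescaling, we obtain
polynomials $G_j$ with
$$
G_j(0)=0,\qquad\sup_D|G_j|\le2^{-j},\qquad\int_D|\xi G_j'|\,dA>j .
$$
Choose $b_j$ smooth with compact support in $\{\xi\in D:\xi G_j'\ne0\}$, such that
$|b_j|\le1$ and $|\int\xi b_jG_j'\,dA|>j$. Let $V_j$ be the Cauchy transform of
$b_jG_j'$, so that $\d V_j/\d\bar\xi=b_jG_j'$. Apply Proposition \ref{P31} with
$\mathcal V_j=\CC V_j$. Then $f_j=\dbar E_jV_j$ satisfies $\|f_j\|_\infty\le4$.

Let $u$ be any bounded solution of $\dbar u=f_j$ on $\Omega_g$. Then $u-E_jV_j$ is
holomorphic. So $h=R_j[u\circ\iota]$ differs from $\xi V_j$ by a holomorphic
function. Stokes' theorem on a slightly smaller disc gives
$$
j<\Big|\int_D\frac{\d h}{\d\bar\xi}\,dA\Big|\le\pi\|h\|_\infty\le C\|u\|_\infty .
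$$
Since $j$ is arbitrary, (\ref{sup}) fails on $F_g(B)$. \qed

\subsection{Linear solution operators on the square}

From now until the end of Section 4, $n=4$, and we use a different $g$. Put
$M_l=100^l$. For $j\ge1$ let $L=4^j$ and
$$
G_j(\xi)=8^{-j}\sum_{l=1}^L\xi^{M_l}.
$$
Let $\Gamma_j$ be the union of the disjoint annuli $1/3\le|\xi|^{M_l}\le2/3$,
$1\le l\le L$. On the $l$-th annulus,
\begin{equation}\label{low}
|\xi G_j'|\ge8^{-j}M_l\Big(\frac13-\frac1{99}-\sum_{i\ge1}100^i(2/3)^{100^i}\Big)
\ge\frac14\,8^{-j}M_l .
\end{equation}
Fix a smooth $\chi:[0,1]\to[0,1]$ that is $0$ on $[0,1/3]$ and $1$ on $[2/3,1]$.
For $M_{l-1}<m\le M_l$ and $1\le l\le L$, define
$$
V_m(\xi)=\frac{\xi^m}m,\qquad V_{-m}(\xi)=-\chi(|\xi|^{M_l})\frac{\xi^{-m}}m .
$$
Let $\mathcal V_j$ be the span of the $V_m$, $2\le|m|\le M_L$, and let $V$ be their
sum. For $|\alpha|=1$, put $V^\alpha(\xi)=V(\bar\alpha\xi)=\sum\bar\alpha^mV_m(\xi)$.
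We claim that, with $C$ independent of $j$ and $\alpha$,
\begin{equation}\label{V}
\|V^\alpha\|_\infty\le C,\qquad [V^\alpha]_j\le C8^j .
\end{equation}

On each block $M_{l-1}<m\le M_l$ we have $\sum1/m\le\log100$ and
$|V_{\pm m}|\le3/m$. Only the $l$-th block contributes to $V_{\bar\xi}$ on the
$l$-th annulus, so $|V_{\bar\xi}|\le CM_l$ there. With (\ref{low}), this gives the
second bound.

For the first bound, let $\xi=re^{i\theta}$. Let $l\in\{1,\dots,L\}$ be the largest
index with $r^{M_l}\ge2/3$, and let $l=0$ if there is none. For $2\le m\le M_l$ we
have $r^{\pm m}=1+O(m/M_l)$. So the first $l$ blocks add up to
$2i\sum_{m=2}^{M_l}m^{-1}\sin m\theta+O(1)$, which is bounded. Block $l+1$ is
bounded. In the later blocks $V_{-m}(\xi)=0$, and $\sum_{m>M_{l+1}}r^m/m\le C$
because $r^{M_{l+1}}<2/3$. This proves (\ref{V}).

Let $g,E_j,R_j$ be given by Proposition \ref{P31} for these data. The Taylor
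coefficients $\hat g(m)$ satisfy $\sum|\hat g(m)|\le\sum2^{-j}$. Hence
\begin{equation}\label{wiener}
|g'(z)|\le\gamma(|z|),\qquad\gamma(r)=1+\sum_mm|\hat g(m)|r^{m-1},\qquad
\int_0^1\gamma<\infty .
\end{equation}
The map $\Phi(z,\zeta)=\big((1+z)^2,(1+z)^2\zeta\big)$ is injective on
$D\times\CC^3$. On $\Omega_g$, the inverse of its differential has norm at most
$C|1+z|^{-2}$. Put
$$
\Psi=\Phi\circ F_g,\qquad\Omega_0=\Psi(B),\qquad
\kappa(z,z')=\big(\Psi(z,0),\Psi(z',0)\big).
$$
Thus $\Omega_0$ is bounded, and $\kappa$ maps $D^2$ into $\Omega_0^2$. Let
$e_m=(E_jV_m)\circ\Phi^{-1}$ and $e^\alpha=\sum\bar\alpha^me_m$. By
Proposition \ref{P31}(i) and (\ref{V}), $e_m$ is holomorphic for $m>0$, and
\begin{equation}\label{e}
\|e^\alpha\|_{L^\infty(\Omega_0)}\le C,\qquad
\|\dbar e^\alpha\|_{L^\infty(\Omega_0)}\le C8^j .
\end{equation}
Let $Z_j$ be the finite dimensional space spanned by the smooth forms
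$\dbar(e_m\otimes e_{m'})$, with the norm of $L^\infty_{(0,1)}(\Omega_0^2)$.

\begin{proposition}\label{P32}
There is $c>0$ such that every linear map $T:Z_j\to L^\infty(D^2)$ with
$\dbar Tf=\kappa^*f$ has $\|T\|\ge c2^j-1$.
\end{proposition}

\begin{proof}
Let $R$ denote the operator (\ref{R}) applied in each of the two variables. The
functions
$$
h_{m,m'}=R\big[(e_m\otimes e_{m'})\circ\kappa-T\dbar(e_m\otimes e_{m'})\big]
$$
are holomorphic on $D^2$. If $m,m'>0$, then $\dbar(e_m\otimes e_{m'})=0$, and
therefore $h_{m,m'}(\xi,\tau)=\xi^{m+1}\tau^{m'+1}/(mm')$. By (\ref{e}) and the
linearity of $T$,
$$
\Big|\sum_{m,m'}\bar\alpha^{m+1}\bar\beta^{m'+1}h_{m,m'}(\alpha\xi,\beta\tau)\Big|
\le C(1+8^j\|T\|),\qquad|\alpha|=|\beta|=1 .
$$
Average over $\alpha$ and $\beta$. This keeps only the monomial
$\xi^{m+1}\tau^{m'+1}$ of $h_{m,m'}$, and there is no such monomial if $m\le-2$ or
$m'\le-2$. Letting $\xi,\tau\to1$, we obtain
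$$
16^j=L^2\le\Big(\sum_{m=2}^{M_L}\frac1m\Big)^2\le C(1+8^j\|T\|).\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{T1}}

Proposition \ref{P32} excludes only linear solution operators. The third factor
will serve as a holomorphic parameter that forces arbitrary solutions to produce a
linear one.

\subsection{Curves that force linearity}

\begin{proposition}\label{P41}
Let $Z$ be a normed space of finite dimension $d+1\ge2$. Let $s\mapsto f_s$ be a
linear map from $Z$ to the smooth $(0,1)$-forms on $D^2$. Suppose that every linear
$T:Z\to L^\infty(D^2)$ with $\dbar Ts=f_s$ has $\|T\|>2M$.

Then there is a smooth affine algebraic curve $\Sigma\subset Z$ with the following
property. If $S=\{s\in\Sigma:\|s\|<1\}$, then there is no smooth function $u$ on
$D^2\times S$ that is holomorphic in $s$ and satisfies
\begin{equation}\label{lift}
|u|\le M,\qquad\dbar u(\cdot,s)=f_s\quad(s\in S).
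\end{equation}
\end{proposition}

\begin{proof}
Take linear coordinates $(\tau,y_1,\dots,y_d)$ on $Z$. Choose a finite set
$I\subset\CC$ such that every unit vector is within $1/2$ of a unit vector on one of
the lines $\CC s_c$, where $s_c=(1,c)$ and $c\in I^d$. For $\delta\in\CC^d$ let
$$
\Sigma_\delta=\Big\{(\tau,y):\ \prod_{b\in I}(y_i-b\tau)=\delta_i,\quad
1\le i\le d\Big\}.
$$
By Sard's theorem, these equations define a smooth curve, with independent
differentials, for a sequence $\delta\to0$. Suppose that each of these curves
carries a function $u_\delta$ as in (\ref{lift}).

Over a compact annulus in $\{\tau\ne0\}$, and for small $\delta$, the curve
$\Sigma_\delta$ is a disjoint union of holomorphic graphs
$\tau\mapsto s_{c,\delta}(\tau)$, $c\in I^d$, and $s_{c,\delta}(\tau)\to\tau s_c$.
The functions $u_\delta(x,s_{c,\delta}(\tau))$ are bounded by $M$, and their
$\dbar$-derivatives in $(x,\tau)$ are locally uniformly bounded. So they are locally
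equicontinuous. Along a subsequence they converge locally uniformly to functions
$u_c(x,\tau)$, defined for $x\in D^2$ and $0<|\tau|<1/\|s_c\|$. Each $u_c$ is
holomorphic in $\tau$, and
$$
|u_c|\le M,\qquad\dbar u_c(\cdot,\tau)=\tau f_{s_c}.
$$
The singularity at $\tau=0$ is removable. By Cauchy's formula,
$t_c=\d_\tau u_c(\cdot,0)$ satisfies
\begin{equation}\label{tc}
\|t_c\|_\infty\le M\|s_c\|,\qquad\dbar t_c=f_{s_c}.
\end{equation}

We claim that $t_c(x)$ is an affine function of $c$ for each fixed $x$. Choose $r>0$
so that, for small $\delta$, the part of $\Sigma_\delta$ over $|\tau|<2r$ lies in the
unit ball of $Z$. Extend $u_\delta(x,\cdot)$ from this part to
$\{|\tau|<2r\}\times\CC^d$ by Cartan's theorem. Then divide by the $d$ defining
polynomials, which are monic in $y_1,\dots,y_d$ respectively. We obtain
$$
u_\delta(x,\tau,y)=\sum_{0\le\nu_i<\#I}a_{\nu,\delta}(\tau)\,y^\nu
\qquad\hbox{on }\Sigma_\delta\cap\{|\tau|<2r\},
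$$
with holomorphic coefficients. On $|\tau|=r$, the roots of each defining polynomial
stay uniformly apart. Lagrange interpolation therefore bounds $a_{\nu,\delta}$ on
that circle, uniformly in $\delta$. By the maximum principle, a further subsequence
converges on $|\tau|<r$ to holomorphic functions $a_\nu$. Hence
$$
u_c(x,\tau)=\sum_\nu a_\nu(\tau)\tau^{|\nu|}c^\nu,\qquad
t_c(x)=a_0'(0)+\sum_{|\nu|=1}a_\nu(0)c^\nu ,
$$
which proves the claim.

The vectors $s_c$ span $Z$. By the claim, every linear relation among them also
holds among the $t_c$. So $Ts_c=t_c$ defines a linear map, and $\dbar Ts=f_s$. By
(\ref{tc}) and the choice of $I$, we have $\|T\|\le M+\|T\|/2$. This contradicts
$\|T\|>2M$.
\end{proof}

\subsection{Construction of the domain}

By Proposition \ref{P32}, the hypothesis of Proposition \ref{P41} holds for
$Z=Z_j$, $f_s=\kappa^*s$ and $M=j$, once $j$ is large. We keep only these $j$. Let
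$S_j\subset\Sigma_j$ be the resulting curves.

The Stein curve $\Sigma_j$ embeds in $\CC^3$ as a closed submanifold. After a
translation and a dilation, we may regard it as a subset of $\CC^3\setminus\{0\}$
with $S_j\subset\{|w|<1/2\}$. By Cartan's theorem, the inclusion $\Sigma_j\to Z_j$
extends to an entire map $H:\CC^3\to Z_j$ with $H(0)=0$. Put
$$
H_j(z,w)=(1-z^2)^mH(w),
$$
where $m$ is so large that $\|H_j(1/2,w)\|\le1$ for $|w|\le1/2$. The compact set
$\overline B\cap\{\|H_j\|\ge1\}$ does not meet $\{w=0\}$. It is therefore contained
in $\{|z|\le a_j\}$ for some $a_j\in(1/2,1)$.

Let $\theta\ge0$ be a smooth convex function on $Z_j$ that vanishes on the unit ball
and satisfies $\theta(s)\ge\|s\|-3$. A mollification of $(\|s\|-2)^+$ will do. Let
$$
\rho_j=|z|^2+|w|^2-1+\lambda\,\theta(H_j),\qquad W_j=\{\rho_j<0\}\subset B .
$$
Here $\lambda\in[1,2]$ is a regular value of $(1-|z|^2-|w|^2)/\theta(H_j)$ on the
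set $\{\theta(H_j)>0\}$. Then $\rho_j$ is strictly plurisubharmonic, and
$d\rho_j\ne0$ on $\{\rho_j=0\}$. The set $W_j$ has the following properties.

\smallskip
(a) $W_j$ contains $D\times\{0\}$, and it coincides with $B$ where $|z|>a_j$.

(b) $\|H_j\|\le4$ on $W_j$.

(c) For $s\in S_j$, the polygonal path from $(0,s)$ to $(1/2,s)$ to $(1/2,0)$ lies
in $W_j$.
\smallskip

Fix $b_j\in(a_j,1)$ and a smooth convex function $\sigma\ge0$ whose zero set is
$(-\infty,b_j^2]$. Put $W_j'=\{\rho_j+\sigma(|z|^2)<0\}\subset W_j$. At boundary
points with $|z|>a_j$, this defining function has positive radial derivative. So
$W_j'$ is a finite union of smooth strongly pseudoconvex domains. By
\cite{He1,GL,Ke}, $\dbar$ has a linear solution operator $T_j$ on $W_j'$ that is
bounded in $L^\infty$. The set $W_j'$ coincides with $W_j$ where $|z|\le b_j$, and
it lies in $\{|z|\le c_j\}$ for some $c_j\in(b_j,1)$.

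For $0<\epsilon_j<1$ and $r=1-\epsilon_j$, consider the automorphism
$$
A_j(z,w)=\Big(\mu_j(z),\frac{\sqrt{1-r^2}\,w}{1-rz}\Big),\qquad
\mu_j(z)=\frac{z-r}{1-rz},
$$
of $B$. In the rest of this section, $C_j$ denotes constants that are independent
of all the $\epsilon_i$. For $(z,w)\in B$ with $|z|\le c_j$,
\begin{equation}\label{A}
|1+\mu_j|\le C_j\epsilon_j,\quad 1-|\mu_j|\ge\frac{\epsilon_j}{C_j},\quad
|\mu_j'|\ge\frac{\epsilon_j}{C_j},\quad|dA_j|\le C_j\epsilon_j^{1/2}.
\end{equation}
Choose $\epsilon_j\to0$ so fast that the discs $\Delta_j=\mu_j(\{|z|\le c_j\})$ are
disjoint and converge to $-1$, and that $C_j\epsilon_j^{1/2}\le1$ for the constants
in (\ref{uj}) below. Let
$$
Y=\bigcap_jA_j(W_j).
$$
This set equals $A_j(W_j)$ over $\Delta_j$, and it equals $B$ over the rest of $D$.
The intersection is locally finite in $B$, so $Y$ is open and pseudoconvex. Let $Y_0$
be the component of $Y$ that contains $D\times\{0\}$. By (c), $Y_0$ contains every
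$A_j(\{0\}\times S_j)$. Our domain is
$$
\Omega=\Psi(Y_0)\subset\Omega_0 .
$$
It is bounded and pseudoconvex, and $\kappa(D^2)\subset\Omega^2$.

\subsection{Proof of part (i)}

Let $f$ be $\dbar$-closed on $\Omega$ with $\|f\|_\infty\le1$. Let $\phi=\Psi^*f$ on
$Y_0$, and let $\phi=0$ on the other components of $Y$. By the definition of $\Psi$,
the $d\bar w$-components of $\phi$ are bounded, and
\begin{equation}\label{phi}
|\phi|\le C\big(|1+z|+|1+z|^2|g'(z)|\big).
\end{equation}
Since $|g'(z)|\le1/(1-|z|)$, (\ref{A}) shows that $|\phi|\le C_j\epsilon_j$ on
$A_j(W_j')\subset Y$. On that set, $u_j=(T_jA_j^*\phi)\circ A_j^{-1}$ solves
$\dbar u_j=\phi$.

Take a smooth function $\chi_j^0:D\to[0,1]$ that equals $1$ near $\{|z|\le a_j\}$ and
is supported in $\{|z|<b_j\}$. Put $\chi_j=\chi_j^0\circ\mu_j^{-1}$. By (\ref{A}),
\begin{equation}\label{uj}
|u_j|\le C_j\epsilon_j^{3/2}\le1,\qquad|u_j\,\dbar\chi_j|\le C_j\epsilon_j^{1/2}\le1 .
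\end{equation}
The $\chi_j$ have disjoint supports, so $v=\sum\chi_ju_j$ is a function on $Y$
bounded by $1$. The form
$$
\phi'=\phi-\dbar v=\Big(1-\sum\chi_j\Big)\phi-\sum u_j\,\dbar\chi_j
$$
vanishes over a neighborhood of each disc $\mu_j(\{|z|\le a_j\})$. By (a),
$B\setminus Y$ lies over these discs. So $\phi'$ extends by zero to a
$\dbar$-closed form on $B$. By (\ref{wiener}), (\ref{phi}) and (\ref{uj}), it
satisfies (\ref{gam}) with a fixed constant $A$. Therefore
$$
u=(v+T_B\phi')\circ\Psi^{-1}
$$
solves $\dbar u=f$ on $\Omega$, depends linearly on $f$, and satisfies
$\|u\|_\infty\le C$. \qed

\subsection{Proof of parts (ii) and (iii)}

Suppose that $T$ is a bounded linear solution operator on $\Omega^2$. Then the maps
$f\mapsto T(f|_{\Omega^2})\circ\kappa$, from $Z_j$ to $L^\infty(D^2)$, are bounded
uniformly in $j$. The composition makes sense because solutions for smooth data are
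smooth. This contradicts Proposition \ref{P32} and proves (ii).

For (iii), let $\widehat H_j=H_j\circ A_j^{-1}\circ\Psi^{-1}$. This is a holomorphic
map from $\Omega$ to $Z_j$, and $\|\widehat H_j\|\le4$ by (b). Its values are
$\dbar$-closed forms on $\Omega_0^2\supset\Omega^2$. Define
$$
f^j(x,y)=\big(\widehat H_j(y)\big)(x),\qquad x\in\Omega^2,\ y\in\Omega .
$$
This is a smooth $(0,1)$-form on $\Omega^3$ with $\|f^j\|_\infty\le4$. It has no
$d\bar y$-components and is holomorphic in $y$, so it is $\dbar$-closed.

Let $u$ solve $\dbar u=f^j$. Then $u$ is smooth, and holomorphic in $y$. Consider
the function
$$
(p,s)\longmapsto u\big(\kappa(p),\Psi(A_j(0,s))\big),\qquad(p,s)\in D^2\times S_j .
$$
It is holomorphic in $s$. Since $H_j(0,s)=s$, its $\dbar$-derivative in $p$ is
$\kappa^*s$. By the choice of $S_j$, it is not bounded by $j$. Hence
$\|u\|_\infty>j$, and (\ref{sup}) fails on $\Omega^3$. The open mapping theorem now
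gives a single bounded $\dbar$-closed form with no bounded solution. This completes
the proof of Theorem \ref{T1}. \qed

\section{The canonical solution on product domains}

\subsection{Dual pairs}

In this subsection, $\Omega\subset\CC^n$ is any bounded pseudoconvex domain on which
the canonical solution satisfies (\ref{sup}). Let $Q=1-P$, and let $X(\Omega)$ be the
space of $h\in L^\infty(\Omega)$ with $\dbar h$ bounded. The function
$\Lambda_\Omega$ is finite and increasing, $\Lambda_\Omega\ge1$, and
$\Lambda_\Omega(2t)\le2\Lambda_\Omega(t)$.

\begin{definition}
A dual pair is a pair $\pi=(\alpha,\beta)\in L^1(\Omega)\times L^1(\Omega,\CC^n)$
such that $\int h\alpha=\int\dbar h\cdot\beta$ for all $h\in X(\Omega)$.
\end{definition}

\begin{lemma}\label{L52}
Let $\varphi\in L^2(\Omega)$ with $\|\varphi\|_1\le1$. Define $\alpha_\infty\in L^2$
by $\int h\alpha_\infty=\int(Qh)\varphi$. There are dual pairs
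$\pi_m=(\alpha_m,\beta_m)$, $m=0,1,\dots,\infty$, with $\pi_0=0$ and
\begin{equation}\label{pair}
\|\alpha_m\|_1\le C\Lambda_\Omega(2^m),\qquad
\|\beta_m-\beta_\infty\|_1\le C2^{-m}\Lambda_\Omega(2^m)\qquad(m<\infty).
\end{equation}
Here $C$ depends only on $\Omega$. Moreover, the identity for $\pi_\infty$ holds for
every $h\in L^2$ with $\dbar h$ bounded.
\end{lemma}

\begin{proof}
A weak$^*$ closed subspace of $L^\infty$ is the dual of a quotient of $L^1$. So a
weak$^*$ continuous functional of norm at most $A$ on it is represented by an
element of $L^1$ of norm at most $2A$. We use this fact twice.

Let $Kf$ denote the canonical solution. The functional $f\mapsto\int(Kf)\varphi$ has
norm at most $C$ on the bounded $\dbar$-closed forms. It is weak$^*$ continuous,
because $K$ is bounded in $L^2$. Let $\beta_\infty$ represent it, with
$\|\beta_\infty\|_1\le2C$. Since $Qh=K\dbar h$, the last assertion follows, and so
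does (\ref{pair}) for $m=0$.

For $m\ge1$, consider the weak$^*$ closed space
$\{(h,2^{-m}\dbar h):h\in X(\Omega)\}$. On it, the functional $\int h\alpha_\infty$
has norm at most $1+\Lambda_\Omega(2^m)$. Therefore
$$
\int h\alpha_\infty=\int h\alpha_m+\int\dbar h\cdot\nu_m,\qquad
\|\alpha_m\|_1+2^m\|\nu_m\|_1\le C\Lambda_\Omega(2^m).
$$
Take $\beta_m=\beta_\infty-\nu_m$.
\end{proof}

The next lemma replaces integration by parts. It is the only place where the
equations coupling different factors are used.

\begin{lemma}\label{L53}
Let $f=\sum f_a\,d\bar x_a$ and $f'=\sum f'_b\,d\bar y_b$ be bounded on
$\Omega_1\times\Omega_2$, with $\d f_a/\d\bar y_b=\d f'_b/\d\bar x_a$ for all $a,b$.
Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be dual pairs on $\Omega_1$ and
$\Omega_2$. Then
$$
\iint\big(f\cdot\beta(x)\big)\,\alpha'(y)=\iint\alpha(x)\,\big(f'\cdot\beta'(y)\big).
$$
\end{lemma}

\begin{proof}
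Let $h(x)=\int f'\cdot\beta'\,dy$, which is bounded. For
$\psi\in C_0^\infty(\Omega_1)$, the function $\tilde h(y)=\int f_a\psi\,dx$ is
bounded, and so are its derivatives
$\d\tilde h/\d\bar y_b=-\int f'_b\,\psi_{\bar x_a}\,dx$. The identity for
$(\alpha',\beta')$ gives $\int\tilde h\alpha'=-\int h\psi_{\bar x_a}$. This says that
$\d h/\d\bar x_a=\int f_a\alpha'\,dy$. So $h\in X(\Omega_1)$, and the identity for
$(\alpha,\beta)$ is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $f=f_1+\cdots+f_k$ be $\dbar$-closed on the product with $\|f\|_\infty\le1$,
where $f_j$ contains the differentials of the $j$-th factor. Let $u$ be the canonical
solution. Let $P_j$ and $Q_j$ act in the $j$-th factor. The Bergman projection of the
product is $P_1\cdots P_k$, so
$$
u=u-P_1\cdots P_ku=\sum_{J\ne\emptyset}(-1)^{|J|+1}Q_Ju,\qquad
Q_J=\prod_{j\in J}Q_j .
$$
By Lebesgue's differentiation theorem, (i) follows once we show that
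\begin{equation}\label{goal}
\Big|\int(Q_Ju)\,\varphi_1\otimes\cdots\otimes\varphi_k\Big|\le C
\end{equation}
for all $\varphi_j\in L^2(\Omega_j)$ with $\|\varphi_j\|_1\le1$.

Fix $J$, and put $\alpha^i=\varphi_i$ for $i\notin J$. For a family
$\Pi=(\alpha^j,\beta^j)_{j\in J}$ of dual pairs, define
$$
\mathcal I(\Pi)=\int(f_j\cdot\beta^j)\prod_{i\ne j}\alpha^i,\qquad j\in J .
$$
The right side does not depend on $j$. To compare two indices, integrate out the
other factors and apply Lemma \ref{L53}. Consequently, replacing one pair
$(\alpha^j,\beta^j)$ by $(\tilde\alpha^j,\tilde\beta^j)$ changes $\mathcal I$ by at
most
\begin{equation}\label{step}
\|\beta^j-\tilde\beta^j\|_1\prod_{i\ne j}\|\alpha^i\|_1 .
\end{equation}

Let $\Pi_m$ consist of the $m$-th pairs that Lemma \ref{L52} associates with the
$\varphi_j$, $j\in J$. Then $\mathcal I(\Pi_0)=0$. The integral in (\ref{goal})
equals $\int u\prod_i\alpha^i$, with the $\alpha^i$ taken from $\Pi_\infty$ for
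$i\in J$. By the last assertion of Lemma \ref{L52}, this is
$\mathcal I(\Pi_\infty)$. Changing one pair at a time, we get from (\ref{pair}) and
(\ref{step})
$$
|\mathcal I(\Pi_{m+1})-\mathcal I(\Pi_m)|\le C2^{-m}\Lambda(2^m),\qquad
|\mathcal I(\Pi_\infty)-\mathcal I(\Pi_m)|\le C_\varphi2^{-m}\Lambda(2^m).
$$
Only $C_\varphi$ depends on the $\varphi_j$. The hypothesis of (i) says that
$\sum2^{-m}\Lambda(2^m)<\infty$. Hence
$\mathcal I(\Pi_m)\to\mathcal I(\Pi_\infty)$, and
$|\mathcal I(\Pi_\infty)|\le C\sum2^{-m}\Lambda(2^m)$. This proves (\ref{goal}).

For (ii), let $\|h_j\|_\infty\le1$ and $\|\dbar h_j\|_\infty\le t$, and put
$h=h_1\otimes\cdots\otimes h_k$. The function $h-Ph$ is the canonical solution for
$\dbar h$. So $\prod\|P_jh_j\|_\infty=\|Ph\|_\infty\le1+Ckt$.

The last statement of the theorem follows by applying (i) and (ii) with
$\Lambda=\Lambda_{\Omega_1}^k$ for every $k$. \qed

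\subsection{Proof of Corollary \ref{C4}}

Each domain $\Omega\subset\CC^n$ in the list has two known properties.

\smallskip
(A) $P$ is bounded on $L^p(\Omega)$ for $1<p<\infty$.

(B) For some $\delta>0$, the canonical solution satisfies
$\|u\|_{C^\delta(\overline\Omega)}\le C\|f\|_\infty$.
\smallskip

For planar domains, the canonical solution is the $z$-derivative of the Green
potential of $f$ (see \cite{Li}). Then (A) follows from the $W^{1,p}$ estimate for
the Dirichlet problem on $C^1$ domains \cite{JK}, and (B) from
\cite[Theorem 8.34]{GT}. In the other three cases, $P$ is bounded on $L^p$ and on
H\"older spaces of small exponent, and bounded data have some H\"older continuous
solution with an estimate. See \cite{PS,Ke} for strongly pseudoconvex domains,
\cite{NRSW,FK} for finite type in $\CC^2$, and \cite{MS,DFF} for convex domains of
finite type.

Let $\|h\|_\infty\le1$ and $\|\dbar h\|_\infty\le t$. By (A) and (B),
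$\|Qh\|_p\le C_p$ and $\|Qh\|_{C^\delta}\le Ct$. For $x\in\Omega$ and $r\le1$, the
part of $\Omega$ within distance $r$ of $x$ has volume at least $cr^{2n}$. Comparing
$Qh(x)$ with its mean over that set gives
$$
|Qh(x)|\le Ctr^\delta+C_pr^{-2n/p}.
$$
With $r=t^{-1/\delta}$, we get $\Lambda_\Omega(t)\le C_p\,t^{2n/(p\delta)}$ for every
$p<\infty$. Now Theorem \ref{T3}(i) applies. \qed

\section{Remarks}

1. By Proposition \ref{P22}, $\Omega_g$ has the sup-norm estimate whenever the Taylor
coefficients of $g$ are absolutely summable. Theorem \ref{T2} shows that continuity
of $g$ on $\overline D$ is not enough.

\smallskip
2. The domain of Theorem \ref{T1} has rough boundary. We do not know whether a
smoothly bounded example exists. We also do not know whether its square has the
sup-norm estimate; by part (ii), the solution could not be chosen linearly.

\smallskip
3. For one fixed product, Theorem \ref{T3} leaves open the borderline case in which
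$\Lambda(t)=O(t)$ but $\int_1^\infty\Lambda(t)t^{-2}dt=\infty$. All the results here
concern $(0,1)$-forms.

\begin{thebibliography}{99}
\small
\bibitem{Be} B. Berndtsson, A smooth pseudoconvex domain in $\CC^2$ for which
$L^\infty$-estimates for $\dbar$ do not hold, Ark. Mat. 31 (1993), 209--218.

\bibitem{PL} G. Buzzard, J. E. Forn\ae ss, E. A. Gavosto and S. G. Krantz, The
several complex variables problem list, arXiv:math/9509202.

\bibitem{CS} D. Chakrabarti and M.-C. Shaw, The Cauchy--Riemann equations on product
domains, Math. Ann. 349 (2011), 977--998.

\bibitem{Ch} Ph. Charpentier, Formules explicites pour les solutions minimales de
l'\'equation $\dbar u=f$ dans la boule et dans le polydisque de $\CC^n$, Ann. Inst.
Fourier 30 (1980), no. 4, 121--154.

\bibitem{CM} L. Chen and J. D. McNeal, Product domains, multi-Cauchy transforms, and
the $\dbar$ equation, Adv. Math. 360 (2020), 106930.

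\bibitem{DFF} K. Diederich, B. Fischer and J. E. Forn\ae ss, H\"older estimates on
convex domains of finite type, Math. Z. 232 (1999), 43--61.

\bibitem{DPZ} R. X. Dong, Y. Pan and Y. Zhang, Uniform estimates for the canonical
solution to the $\dbar$-equation on product domains, arXiv:2006.14484.

\bibitem{Du} Y.-H. Du, Failure of bounded $\dbar$-solvability on pseudoconvex domains
of finite type, arXiv:2611.03127.

\bibitem{FK} C. L. Fefferman and J. J. Kohn, H\"older estimates on domains of complex
dimension two and on three-dimensional CR manifolds, Adv. Math. 69 (1988), 223--303.

\bibitem{Ga} T. W. Gamelin, Uniform Algebras and Jensen Measures, Cambridge
University Press, 1978.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations
of Second Order, 2nd ed., Springer, 1983.

\bibitem{GL} H. Grauert and I. Lieb, Das Ramirezsche Integral und die L\"osung der
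Gleichung $\dbar f=\alpha$ im Bereich der beschr\"ankten Formen, Rice Univ. Stud. 56
(1970), no. 2, 29--50.

\bibitem{He1} G. M. Henkin, Integral representation of functions in strictly
pseudoconvex domains and applications to the $\dbar$-problem, Math. USSR-Sb. 11
(1970), 273--281.

\bibitem{He2} G. M. Henkin, A uniform estimate for the solution of the
$\dbar$-problem in a Weil region, Uspekhi Mat. Nauk 26 (1971), 211--212.

\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\dbar$
operator, Acta Math. 113 (1965), 89--152.

\bibitem{JK} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in
Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{Ke} N. Kerzman, H\"older and $L^p$ estimates for solutions of $\dbar u=f$ in
strongly pseudoconvex domains, Comm. Pure Appl. Math. 24 (1971), 301--379.

\bibitem{La} M. Landucci, On the projection of $L^2(D)$ into $H(D)$, Duke Math. J. 42
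(1975), 231--237.

\bibitem{Li} S.-Y. Li, Solving the Kerzman's problem on the sup-norm estimate for
$\dbar$ on product domains, arXiv:2211.01507.

\bibitem{MS} J. D. McNeal and E. M. Stein, Mapping properties of the Bergman
projection on convex domains of finite type, Duke Math. J. 73 (1994), 177--199.

\bibitem{NRSW} A. Nagel, J.-P. Rosay, E. M. Stein and S. Wainger, Estimates for the
Bergman and Szeg\H o kernels in $\CC^2$, Ann. of Math. 129 (1989), 113--149.

\bibitem{PS} D. H. Phong and E. M. Stein, Estimates for the Bergman and Szeg\H o
projections on strongly pseudo-convex domains, Duke Math. J. 44 (1977), 695--704.

\bibitem{R1} W. Rudin, The radial variation of analytic functions, Duke Math. J. 22
(1955), 235--242.

\bibitem{R2} W. Rudin, Projections on invariant subspaces, Proc. Amer. Math. Soc. 13
(1962), 429--432.

\bibitem{R3} W. Rudin, Function Theory in the Unit Ball of $\CC^n$, Springer, 1980.

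\bibitem{SH} A. G. Sergeev and G. M. Henkin, Uniform estimates for solutions of the
$\dbar$-equation in pseudoconvex polyhedra, Math. USSR-Sb. 40 (1981), 469--507.

\bibitem{Si} N. Sibony, Un exemple de domaine pseudoconvexe r\'egulier o\`u
l'\'equation $\dbar u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee, Invent.
Math. 62 (1980), 235--242.

\bibitem{Yu} Y. Yuan, Uniform estimates of the Cauchy--Riemann equation on product
domains, arXiv:2207.02592.
\end{thebibliography}

\end{document}
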